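\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\ce}{\mathcal E}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\ga}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}\ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

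\begin{center}
{\Large\bf Dirichlet-to-Neumann operators on Lipschitz domains:\\[2mm]
sharp spectral multipliers and Riesz means}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a H\"ormander multiplier theorem of the optimal order $(d-1)/2$ for the
Dirichlet-to-Neumann operator with real symmetric H\"older coefficients on every bounded
Lipschitz domain in $\R^d$. For this class we also find the critical $L_p$-index of the
Riesz means and the rate of growth of the semigroup at the imaginary axis. Both equal
$(d-1)|\frac1p-\frac12|$, and neither can be lowered even for the Laplacian on
$C^1$-domains. For bounded measurable coefficients a multiplier theorem of finite order
always holds, but if $d\ge3$ then no order works for all such operators. The main tool is
a holomorphic functional calculus on thin strips in amalgam spaces, which takes the place
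of both Poisson bounds and finite speed of propagation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain, $d\ge2$, and equip its
boundary $\Gamma$ with the surface measure. Let $C$ be a bounded, measurable, uniformly
elliptic function on $\Omega$ with values in the real symmetric matrices. The
Dirichlet-to-Neumann operator $\cn$ sends the trace of a weak solution of
$\divv(C\nabla u)=0$ to its conormal derivative. It is a positive self-adjoint operator
in $L_2(\Gamma)$, whose eigenfunctions are the Steklov eigenfunctions. We write
$S_z=e^{-z\cn}$ and denote the kernel of $S_z$ by $K_z$.

Ter Elst and Ouhabaz established the Poisson bound
\begin{equation}\label{poisson}
0\le K_t(x,y)\le c\,(t\wedge1)^{-(d-1)}\Big(1+\frac{|x-y|}t\Big)^{-d},
\end{equation}
first for the Laplacian on smooth domains \cite{EO1} and then for H\"older coefficients
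on $C^{1+\kappa}$-domains \cite{EO2}; see also \cite{EO3,EO4}. Among the reasons given in
\cite{EO2} for seeking such a bound is the spectral multiplier problem: which functions
$F(\cn)$ are bounded on $L_p(\Gamma)$?

If all data are smooth, then $\cn$ is a pseudo-differential operator, and by Seeger and
Sogge \cite{SS} it suffices that $F$ has more than $(d-1)/2$ derivatives, as in
H\"ormander's theorem on $\R^{d-1}$. Half the dimension is also enough for rough
operators with Gaussian bounds \cite{DOS}. But $\cn$ is non-local, and what is obtained
from \eqref{poisson} in \cite{EO2} is a calculus for holomorphic $F$. On a Lipschitz
domain even \eqref{poisson} is not available. The Schwartz kernel of $\cn$ has the
density of harmonic measure as a factor, and this is unbounded at a re-entrant corner.
What is known there are the off-diagonal bounds of order one of Bechtel and Ouhabaz
\cite{BO} and the holomorphic calculus common to all symmetric Markov semigroups
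\cite{CD}. We know of no published multiplier theorem of any finite order on Lipschitz
domains, even for the Laplacian.

We show that the order from the smooth case is the correct one on every Lipschitz domain.
Let $C^s(\R)$ be the H\"older--Zygmund space of order $s>0$. For
$F\colon[0,\infty)\to\mathbb C$ and $p\in[1,\infty]$ set
\[
\|F\|_{(s)}=|F(0)|+\|F\circ\exp\|_{C^s(\R)}
\qquad\mbox{and}\qquad
s_p=(d-1)\Big|\frac1p-\frac12\Big| .
\]
The term $\|F\circ\exp\|_{C^s}$ is equivalent to the familiar
$\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{C^s}$, with $0\ne\eta\in C_c^\infty(0,\infty)$.

\begin{thm}\label{t1}
Let $\Omega$ be a bounded connected Lipschitz domain and let $C$ be H\"older continuous.
\begin{enumerate}
\item If $s>(d-1)/2$, then $F(\cn)$ is of weak type $(1,1)$ with constant at most
$c\,\|F\|_{(s)}$.
\item If $p\in(1,\infty)$ and $s>s_p$, then there is a $c>0$ such that
\begin{equation}\label{horm}
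\|F(\cn)\|_{p\to p}\le c\,\|F\|_{(s)}\quad\mbox{for all }F.
\end{equation}
\item If $p\in(1,\infty)$ and $0<s<s_p$, then \eqref{horm} is false, whatever $\Omega$
and $C$ are.
\end{enumerate}
\end{thm}

The method also gives summability of Steklov expansions and bounds for complex time.

\begin{thm}\label{t2}
Adopt the assumptions of Theorem~\ref{t1} and let $p\in[1,\infty]$.
\begin{enumerate}
\item If $s>s_p$, then $\sup_{\lambda>0}\|(I-\cn/\lambda)_+^s\|_{p\to p}<\infty$.
\item There is a $c>0$ such that $\|S_z\|_{p\to p}\le c\,(|z|/\RRe z)^{s_p}$ whenever
$\RRe z>0$.
\item If $\Gamma$ is of class $C^{1+\kappa}$ for some $\kappa>0$, then there is a $c>0$
such that
\[
|K_z(x,y)|\le c\,(\RRe z\wedge1)^{-(d-1)}\Big(1+\frac{|x-y|}{|z|}\Big)^{-d}
\]
for a.e.\ $x,y\in\Gamma$ whenever $\RRe z>0$.
\end{enumerate}
\end{thm}

Statement (c) refines the complex-time bounds of \cite{EO1,EO3}: it has no factor
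depending on $\arg z$ beyond that of the standard $L_1$--$L_\infty$ estimate. For smooth
data the Riesz means are bounded on $L_1(\Gamma)$ as soon as $s>(d-2)/2$, see \cite{Sog}.
So one might suspect that (a) loses half a derivative. This is not the case.

\begin{thm}\label{t3}
For every $d\ge2$ there is a bounded $C^1$-domain in $\R^d$ such that, with $C=I$,
\[
\sup_{\lambda>0}\|(I-\cn/\lambda)_+^s\|_{p\to p}=\infty
\quad\mbox{and}\quad
\sup_{\RRe z>0}\Big(\frac{\RRe z}{|z|}\Big)^s\,\|S_z\|_{p\to p}=\infty
\]
for all $p\in[1,\infty]$ and $s\in[0,s_p)$.
\end{thm}

In particular there is a planar $C^1$-domain on which the partial sums of the Steklov
expansion are uniformly bounded on $L_p(\Gamma)$ only for $p=2$.

For real symmetric second-order operators on $\R^d$ the order in the multiplier theorem
does not depend on the regularity of the coefficients \cite{DOS}. The
Dirichlet-to-Neumann operator behaves differently. We say that the
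{\bf $L_2$-Dirichlet problem is solvable} if
$\|u^*\|_{L_2(\Gamma)}\le c\,\|\Tr u\|_{L_2(\Gamma)}$ for all weak solutions
$u\in W^{1,2}(\Omega)$, where $u^*$ is the non-tangential maximal function.

\begin{thm}\label{t4}
Consider measurable coefficients on bounded connected Lipschitz domains.
\begin{enumerate}
\item There is a $\beta\in(0,1]$, depending only on $\Omega$ and the ellipticity
constants, such that Theorems~\ref{t1}{\rm(a)}, \ref{t1}{\rm(b)} and \ref{t2}{\rm(a)}
hold with the thresholds for $s$ divided by $\beta$. If the $L_2$-Dirichlet problem is
solvable, then they hold as stated.
\item Let $d\ge3$, $p\in(1,\infty)\setminus\{2\}$ and $s>0$. Then there are $\Omega$ and
$C$ for which \eqref{horm} is false.
\end{enumerate}
\end{thm}

We do not treat the endpoint $s=s_p$ in \eqref{horm} or for the Riesz means, nor the
potential $V$ which is allowed in \cite{EO2}.

The proof of the upper bounds goes as follows. Cut $\Gamma$ into cells of size $r$ and
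measure a function by the sum of its $L_2$-norms over the cells. The use of such amalgam
spaces together with commutators is due to Jensen and Nakamura \cite{JN}, and it was
applied to multipliers for operators with polynomial decay in \cite{COSY}. These
arguments need iterated commutators of order greater than half the dimension, and $\cn$
decays too slowly for that. We use one commutator only. Its blocks between distant cells
are dominated by the transition probabilities of a Robin problem, so they are summable
although their pointwise decay may be poor. A perturbation argument in the spirit of
Kato \cite{Kat} and Boyadzhiev--deLaubenfels \cite{BdL} then shows that $\cn$ has an
$H^\infty$-calculus on the amalgam space on a strip of width $c/r$. Since only the
supremum of the multiplier enters, no derivatives are lost. For Theorem~\ref{t2}(b) and
(c) we use Shen's commutator estimate \cite{She}, as does \cite{EO2}. For the other
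upper bounds we apply the argument to the resolvent, and then an elementary estimate
suffices.

The lower bounds are proved in Sections~\ref{S6}--\ref{S8} by transplanting explicit
operators from a half-space.

\subsection*{Notation}

We set $n=d-1$, $r_0={\rm diam}\,\Omega$ and $\delta(x)=\dist(x,\Gamma)$. Further
$\Omega_r=\{x\in\Omega:\delta(x)<r\}$, $\Omega(x,r)=\Omega\cap B(x,r)$ and
$\Gamma(x,r)=\Gamma\cap B(x,r)$. The surface measure of $E\subset\Gamma$ is $|E|$. We
write $A\ls B$ if $A\le cB$ with $c$ independent of the functions, points and scales
involved, and $A\approx B$ if $A\ls B\ls A$. A function and the operator of
multiplication by it have the same name. We omit $\Tr$ in boundary integrals.

\section{Preliminaries and local estimates for the resolvent}\label{S2}

Unless stated otherwise, $C$ is merely measurable. Let
$\ga(u,v)=\int_\Omega C\nabla u\cdot\overline{\nabla v}$. Then $\ph\in\dom(\cn)$ and
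$\cn\ph=\psi$ if and only if there is a $u\in W^{1,2}(\Omega)$ with $\Tr u=\ph$ and
$\ga(u,v)=\int_\Gamma\psi\,\overline v$ for all $v\in W^{1,2}(\Omega)$. The semigroup $S$
is positive, $S_t\one=\one$, and
$\|S_t\|_{p\to q}\ls(t\wedge1)^{-n(1/p-1/q)}$ for $1\le p\le q\le\infty$. See \cite{EO2},
Lemma~2.1 and Theorems~2.2 and 2.3.

Let $R_t=(I+t\cn)^{-1}=\int_0^\infty e^{-s}S_{st}\,ds$. If $t\le r_0$ and
$\frac1p-\frac1q=\frac1{2n}$, then $\|R_t\|_{p\to q}\ls t^{-1/2}$. Hence
\begin{equation}\label{ultra}
\|R_t^{2n}\|_{1\to\infty}\ls t^{-n}\qquad(0<t\le r_0).
\end{equation}
For $\ph\in L_2(\Gamma)$ let $u=E_t\ph\in W^{1,2}(\Omega)$ solve the Robin problem
\begin{equation}\label{robin}
t\,\ga(u,v)+\int_\Gamma u\,\overline v=\int_\Gamma\ph\,\overline v
\qquad(v\in W^{1,2}(\Omega)).
\end{equation}
Then $\Tr E_t=R_t$, the operator $E_t$ is positive and $E_t\one=\one$. We use the standard
inequality
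\begin{equation}\label{layer}
\int_{\Omega_r}|u|^2\ls r\int_\Gamma|u|^2+r^2\int_\Omega|\nabla u|^2
\qquad(u\in W^{1,2}(\Omega),\ r>0).
\end{equation}
Together with the choice $v=u$ in \eqref{robin} it gives
\begin{equation}\label{energy}
t\int_\Omega|\nabla E_t\ph|^2+t^{-1}\int_{\Omega_t}|E_t\ph|^2\ls\|\ph\|_2^2 .
\end{equation}
The number $\beta\in(0,1]$ in Theorem~\ref{t4} is any number for which
\begin{equation}\label{Db}
\int_{\Omega_r}|E_t\ph|^2\ls r\,(r/t)^{1-\beta}\,\|\ph\|_2^2
\qquad(0<t\le r,\ \ph\in L_2(\Gamma)).\tag{D$_\beta$}
\end{equation}
This condition becomes weaker as $\beta$ decreases.

\begin{lemma}\label{lbeta}
Condition \eqref{Db} holds for some $\beta>0$ depending only on $\Omega$ and the
ellipticity constants. It holds with $\beta=1$ if the $L_2$-Dirichlet problem is
solvable, and in particular if $C$ is H\"older continuous.
\end{lemma}

\begin{proof}
Let $\ph$ be real with $\|\ph\|_2=1$. Put $u=E_t\ph$ and $u_0=(1-\delta/t)_+u$. By
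\eqref{energy} one has $\int|u_0|^2\ls t$ and $\int|\nabla u_0|^2\ls1/t$. Let
$m=(1+\delta/t)^{\beta/2}$, $v=m(u-u_0)\in W_0^{1,2}(\Omega)$ and $e=v\nabla m/m$.
Hardy's inequality gives $\|e\|_2\le\beta\|v/\delta\|_2\le c\beta\|\nabla v\|_2$. Since
$\ga(u,mv)=0$ and $m\le2$ on the support of $u_0$,
\[
\int_\Omega C(\nabla v-e)\cdot(\nabla v+e)=\ga(u-u_0,mv)=-\ga(u_0,mv)
\ls t^{-1/2}\|\nabla v\|_2 .
\]
For small $\beta$ it follows that $\|v/\delta\|_2^2\ls\|\nabla v\|_2^2\ls1/t$. As
$|u-u_0|\le r(r/t)^{-\beta/2}|v|/\delta$ on $\Omega_r$, this proves \eqref{Db}.

The second assertion follows from $\int_{\Omega_r}|u|^2\ls r\|u^*\|_2^2$ and
$\|R_t\|_{2\to2}\le1$. On Lipschitz domains the $L_2$-Dirichlet problem is solvable for
the Laplacian by \cite{Dah1}, and for real symmetric H\"older coefficients by \cite{JK}
and the perturbation theorem of \cite{Dah2}; see also \cite{KS}.
\end{proof}

\begin{lemma}\label{lloc}
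There are $\Lambda\ge4$ and $\alpha\in(0,1)$ such that the following holds for all
$t,r>0$ and $0\le\ph\in L_2(\Gamma)$, where $u=E_t\ph$.
\begin{enumerate}
\item If $x\in\overline\Omega$, $r\le r_0$ and $\ph=0$ on $\Gamma(x,2r)$, then
\[
r^{d-2}\sup_{\Omega(x,r)}u^2+\int_{\Omega(x,r)}|\nabla u|^2+\frac1t\int_{\Gamma(x,r)}u^2
\ls r^{-2}\int_{\Omega(x,2r)}u^2 .
\]
\item If $x\in\Gamma$ and $\ph=0$ on $\Gamma(x,\Lambda r)$, then
$\sup_{\Omega(x,r)}u\le c\inf_{\Omega(x,r)}u$, where $c$ depends on $r$ and $t$ only
through an upper bound for $r/t$.
\item If $x\in\Gamma$, $t\le r\le r'$, $\ph\le1$ and $\ph=0$ on $\Gamma(x,r')$, then
$u\ls(r/r')^\alpha$ on $\Omega(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two integrals in (a) are bounded by taking $v=\zeta^2u$ in \eqref{robin}, with a
cut-off function $\zeta$. In (b) and (c) we may assume $\Lambda r\le r_0$ and $r'\le r_0$,
respectively, since otherwise $\ph=0$. For large $\Lambda$ we can therefore work in a
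chart in which $\Omega=\{x_d>h(x')\}$.

Flatten the boundary by $(x',x_d)\mapsto(x',x_d-h(x'))$ and reflect $u$ evenly. Where
$\ph$ vanishes, the boundary term in \eqref{robin}, divided by $t$, is
\[
\int b\,u\,v\,dx'=-\int_{x_d>0}b(x')\,(v\,\partial_du+u\,\partial_dv),
\qquad b=t^{-1}(1+|\nabla h|^2)^{1/2}.
\]
The right side shows that the reflected function solves an elliptic equation with
first-order coefficients of size $O(1/t)$. So (b) is \cite{GT}, Theorem~8.20. The left
side is non-negative if $v\ge0$. So the reflected function is a subsolution for the
principal part, and the supremum in (a) is bounded by \cite{GT}, Theorem~8.17, and a
covering argument.

For (c) let $\eps>0$ be small, $t\le\eps\rho$ and $\Lambda\rho\le r'$. Put
$M=\sup_{\Omega(x,\Lambda\rho)}u$ and $A=\Omega(x,\rho)\cap\Omega_{\eps\rho}$. By (a) and
\eqref{layer}, applied to $\zeta u$, one has $\int_Au^2\ls\eps^2\rho^dM^2$. The volume of
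$A$ is at least $c\,\eps\rho^d$. Hence we can fix $\eps$ so that $u\le M/2$ on half of
$A$. The weak Harnack inequality (\cite{GT}, Theorem~8.18) for $M-u$ gives
$\sup_{\Omega(x,\rho)}u\le\theta M$ with a fixed $\theta<1$. Now iterate and use $u\le1$.
\end{proof}

Fix $a\in[0,\alpha)$ and set $w_{y,r}(x)=(1+|x-y|/r)^a$. By Lemma~\ref{lloc}(c) and a
decomposition into dyadic annuli, $R_rw_{x,r}\ls1$ on $\Gamma(x,r)$. Since
$w_{y,r}\le w_{y,r}(x)\,w_{x,r}$, it follows that $R_rw_{y,r}\ls w_{y,r}$. By symmetry
\begin{equation}\label{moment}
\|w_{y,r}\,R_r\ph\|_1\ls\|w_{y,r}\,\ph\|_1\qquad(y\in\Gamma,\ r>0).
\end{equation}
The next lemma will be our substitute for pointwise kernel bounds.

\begin{lemma}\label{ldom}
If $t\le r_0$, $y\in\Gamma$ and $\ph\in L_2(\Gamma)$ vanishes outside $\Gamma(y,2t)$, then
\[
|R_t^{2n}\ph|\ls t^{-n}\,\|\ph\|_1\sum_{m=0}^{2n}R_t^m\one_{\Gamma(y,2\Lambda^{2n}t)} .
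\]
\end{lemma}

\begin{proof}
Let $B_m=\Gamma(y,2\Lambda^mt)$, $\ph_0=|\ph|$ and $\ph_{m+1}=\one_{B_{m+1}}R_t\ph_m$.
Then $\|\ph_m\|_1\le\|\ph\|_1$. If $m<2n$ and $\psi\ge0$ vanishes on $B_{m+1}$, then
Lemma~\ref{lloc}(b) gives
\[
(R_t\ph_m,\psi)\le\|\ph\|_1\sup_{B_m}R_t\psi\ls t^{-n}\|\ph\|_1\,(R_t\one_{B_m},\psi).
\]
So $R_t\ph_m\le\ph_{m+1}+c\,t^{-n}\|\ph\|_1R_t\one_{B_m}$. Iterate this and note that
$\ph_{2n}\ls t^{-n}\|\ph\|_1\one_{B_{2n}}$ by \eqref{ultra}.
\end{proof}

\section{Summable commutator estimates}\label{S3}

For each $r>0$ fix a maximal $r$-separated set $(x_j)_{j\in J}$ in $\Gamma$ and Lipschitz
functions $\chi_j\colon\R^d\to[0,1]$, supported in $B(x_j,2r)$, with
$|\nabla\chi_j|\ls1/r$ and $\sum_j\chi_j=1$ on $\Gamma$. The set $J$ is finite and the
sets $\Delta_j=\Gamma(x_j,2r)$ have bounded overlap. For an operator $T$ whose
commutators with the $\chi_j$ are bounded, put
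$b_{jk}(T)=\|[\chi_j,T]\one_{\Delta_k}\|_{2\to2}$. Then
\begin{equation}\label{block}
\|[\chi_j,T]\ph\|_2\le\sum_kb_{jk}(T)\,\|\chi_k\ph\|_2 .
\end{equation}
Shen's theorem \cite{She}, in the form of \cite{EO2}, Theorem~7.2, states the following.
If $C$ is H\"older continuous, then every Lipschitz function $\chi$ leaves $\dom(\cn)$
invariant and
\begin{equation}\label{shen}
\|[\chi,\cn]\|_{2\to2}\ls{\rm Lip}(\chi).
\end{equation}

\begin{prop}\label{pcomm}\mbox{}
\begin{enumerate}
\item If \eqref{Db} holds with $\beta\in(0,1)$, then
$\sum_jw_{x_k,r}(x_j)\,b_{jk}(R_t)\ls(t/r)^\beta$ for all $0<t\le r$ and $k\in J$.
\item If $C$ is H\"older continuous, then $\sum_jw_{x_k,r}(x_j)\,b_{jk}(\cn)\ls1/r$ for
all $r>0$ and $k\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to test the operators on $\ph,\psi\ge0$ of norm one in $L_2(\Gamma)$. Let
$u=E_t\ph$ and $v=E_t\psi$. Use $\chi v$ and $\chi u$ as test functions in \eqref{robin},
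where $\chi$ is real and Lipschitz. This gives
\begin{equation}\label{green}
([\chi,R_t]\ph,\psi)=t\int_\Omega C\nabla\chi\cdot(u\nabla v-v\nabla u).
\end{equation}

\step1 {\bf Neighbouring cells.}
Let $\beta<1$. The integral of $u|\nabla v|+v|\nabla u|$ over $\Omega_t$ is $O(1)$ by
\eqref{energy}. For $\rho\ge t$ its integral over $\Omega_{2\rho}\setminus\Omega_\rho$ is
at most
$c\rho^{-1}\|u\|_{L_2(\Omega_{4\rho})}\|v\|_{L_2(\Omega_{4\rho})}\ls(\rho/t)^{1-\beta}$,
by the interior Caccioppoli inequality and \eqref{Db}. Summing over $\rho=2^lt\le2r$ in
\eqref{green} we obtain $\|[\chi_j,R_t]\|_{2\to2}\ls(t/r)^\beta$.

\step2 {\bf A barrier.}
In this step and the next $\beta=1$ is allowed, $t\le r\le r_0$, and $\ph$ vanishes
outside $\Delta_k$. Let $h=E_r\one_{\Gamma(x_k,Lr)}$. By Lemma~\ref{lloc}(c), applied to
$1-h$, we can fix $L\ge5$ such that $h\ge\frac12$ on $\Omega(x_k,5r)$. On the shell
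$A_k=\{x\in\Omega:4r\le|x-x_k|<5r\}$, Lemma~\ref{lloc}(a) and \eqref{Db} give
\[
u\le M:=c\,r^{-n/2}\,(r/t)^{(1-\beta)/2}.
\]
Hence $g=(u-2Mh)_+\one_{\Omega\setminus B(x_k,4r)}$ belongs to $W^{1,2}(\Omega)$. Now
$t\,\ga(u,g)=-\int_\Gamma ug$, and $t\,\ga(h,g)\ge-\int_\Gamma hg$ because $t\le r$. So
$t\,\ga(g,g)\le-\int_\Gamma g^2$ and $g=0$. Thus $u\le2Mh$ on
$\Omega\setminus B(x_k,4r)$.

\step3 {\bf Distant cells.}
Let $|x_j-x_k|\ge(L+7\Lambda)r$, which forces $r\le r_0$. Then
$[\chi_j,R_t]\one_{\Delta_k}=\chi_jR_t\one_{\Delta_k}$. Let $\psi$ vanish outside
$\Delta_j$. Apply \eqref{green} with a cut-off $\chi$ which equals $1$ on $B(x_j,4r)$ and
is supported in $B(x_j,5r)$. Lemma~\ref{lloc}(a) applies to both $u$ and $v$ on balls of
radius $r$ centred in $A_j$. With Step~2 and \eqref{Db} we find
\[
(R_t\ph,\psi)\ls t\,r^{-2}\,\|u\|_{L_2(\Omega(x_j,7r))}\,\|v\|_{L_2(\Omega(x_j,7r))}
\ls(t/r)^\beta\sup_{\Omega(x_j,7r)}h .
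\]
By Lemma~\ref{lloc}(b) the supremum is at most a constant times
$p_{jk}:=r^{-n}\int_{\Delta_j}h$. Therefore, by \eqref{moment},
\begin{equation}\label{far}
b_{jk}(R_t)\ls(t/r)^\beta\,p_{jk}
\qquad\mbox{and}\qquad
\sum_jw_{x_k,r}(x_j)\,p_{jk}\ls1 .
\end{equation}
The number of remaining indices $j$ is bounded, so (a) follows from Step~1.

In (b) these remaining indices are covered by \eqref{shen}. Moreover,
$-t^{-1}[\chi_j,R_t]=R_t[\chi_j,\cn]R_t$ tends strongly to $[\chi_j,\cn]$ as
$t\downarrow0$. So \eqref{far} with $\beta=1$ gives $b_{jk}(\cn)\ls p_{jk}/r$ for distant
cells.
\end{proof}

\section{A functional calculus on amalgam spaces}\label{S4}

A norm $|\cdot|_X$ on $\R^J$ is called monotone if $|\xi|_X\le|\xi'|_X$ whenever
$|\xi_j|\le|\xi'_j|$ for all $j$. For $\ph\in L_2(\Gamma)$ we then write
$\|\ph\|_X=|(\|\chi_j\ph\|_2)_{j\in J}|_X$.

\begin{lemma}\label{lstrip}
Let $T$ be self-adjoint in $L_2(\Gamma)$. Suppose that each $\chi_j$ leaves $\dom(T)$
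invariant and has a bounded commutator with $T$. Let $\eta>0$ and suppose that the matrix
$B=(b_{jk}(T))$ has norm at most $\eta/2$ with respect to a monotone norm $|\cdot|_X$.
Then
\[
\|G(T)\ph\|_X\le2\,\|\ph\|_X\sup_{|\IIm z|\le\eta}|G(z)|
\]
for all $\ph\in L_2(\Gamma)$ and all entire functions $G$ which are bounded on this strip.
\end{lemma}

\begin{proof}
Let $\gamma$ be the oriented boundary of the strip. By the spectral theorem
\begin{equation}\label{square}
\frac\eta{2\pi}\int_\gamma\|(z-T)^{-1}\psi\|_2^2\,|dz|=\|\psi\|_2^2
\qquad(\psi\in L_2(\Gamma)).
\end{equation}
Define $U_j\ge0$ by
$U_j^2=\frac\eta{2\pi}\int_\gamma\|\chi_j(z-T)^{-1}\ph\|_2^2\,|dz|$. The identity
\[
\chi_j(z-T)^{-1}=(z-T)^{-1}\chi_j+(z-T)^{-1}[\chi_j,T](z-T)^{-1},
\]
together with \eqref{block}, \eqref{square} and Minkowski's inequality, gives
$U_j\le\|\chi_j\ph\|_2+\eta^{-1}(BU)_j$. Hence $|U|_X\le2\|\ph\|_X$.

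Replacing $G$ by $G(z)e^{-\eps z^2}$ and letting $\eps\downarrow0$ afterwards, we may
assume that $G$ decays rapidly in the strip. We may also assume $|G|\le1$ there. By
Cauchy's formula
\[
([\chi_j,G(T)]\ph,\psi)=\frac1{2\pi i}\int_\gamma G(z)\,
\big([\chi_j,T](z-T)^{-1}\ph,\,(\overline z-T)^{-1}\psi\big)\,dz .
\]
By the Cauchy--Schwarz inequality, \eqref{block} and \eqref{square}, the modulus of this
is at most $\eta^{-1}(BU)_j\|\psi\|_2$. So
$\|\chi_jG(T)\ph\|_2\le\|\chi_j\ph\|_2+\eta^{-1}(BU)_j$, and the lemma follows.
\end{proof}

We mainly use the norms
\[
\|\ph\|_{y,r}=\sum_jw_{y,r}(x_j)\,\|\chi_j\ph\|_2\qquad(y\in\Gamma,\ r>0),
\]
formed with the partition at scale $r$. Since
$w_{y,r}(x_j)\le w_{y,r}(x_k)\,w_{x_k,r}(x_j)$, Proposition~\ref{pcomm} bounds the
corresponding norm of $B$. For $0<t\le r$ one has
\begin{equation}\label{scales}
\|w_{y,r}\ph\|_1\ls r^{n/2}\|\ph\|_{y,r}
\qquad\mbox{and}\qquad
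\|\ph\|_{y,r}\ls\|\ph\|_{y,t}\ls(r/t)^{n/2+a}\,\|\ph\|_{y,r}.
\end{equation}
Indeed, a cell of size $t$ meets $O(1)$ cells of size $r$, which gives the middle
inequality. A cell of size $r$ has measure $O(r^n)$ and meets $O((r/t)^n)$ cells of size
$t$, so the other two follow from the Cauchy--Schwarz inequality.

\begin{prop}\label{pmain}
Suppose \eqref{Db} holds with $\beta\in(0,1)$ and let $s>(\frac n2+a)/\beta$. Let
$y\in\Gamma$ and $\ph\in L_2(\Gamma)$.
\begin{enumerate}
\item If $G\in C^s(\R)$ and $t\le r_0$, then
$\|G(R_t)R_t^{2n}\ph\|_{y,t}\ls\|G\|_{C^s}\,t^{-n/2}\,\|w_{y,t}\ph\|_1$.
\item If $F\in C^s(\R)$ vanishes on $[2,\infty)$ and $t>0$, then
$\|w_{y,t}F(t\cn)\ph\|_1\ls\|F\|_{C^s}\,\|w_{y,t}\ph\|_1$.
\end{enumerate}
\end{prop}

\begin{proof}
`(a)'. By \eqref{block} and Proposition~\ref{pcomm}(a) with $r=t$, the operators $R_t$
are uniformly bounded for $\|\cdot\|_{y,t}$. Hence Lemma~\ref{ldom} gives
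$\|R_t^{2n}\chi_k\ph\|_{y,t}\ls t^{-n/2}w_{y,t}(x_k)\|\chi_k\ph\|_1$ for the partition at
scale $t$. Summing over $k$ proves (a) for $G=1$.

In general take a Littlewood--Paley decomposition $G=\sum_{l\ge0}G_l$. Then $G_l$ is
entire of exponential type $2^{l+1}$, and $|G_l(z)|\ls2^{-ls}\|G\|_{C^s}$ if
$|\IIm z|\le2^{-l}$. Let $r=c\,2^{l/\beta}t$ with a large constant $c$. By
Proposition~\ref{pcomm}(a) we can apply Lemma~\ref{lstrip} with $T=R_t$, $\eta=2^{-l}$
and the norm $\|\cdot\|_{y,r}$. By \eqref{scales} this yields
\[
\|G_l(R_t)\psi\|_{y,t}\ls2^{l(n/2+a)/\beta}\,2^{-ls}\,\|G\|_{C^s}\,\|\psi\|_{y,t}.
\]
Choose $\psi=R_t^{2n}\ph$ and sum over $l$.

`(b)'. There is a $G$ with $\|G\|_{C^s}\ls\|F\|_{C^s}$ and
$G(\mu)=\mu^{-2n}F(\mu^{-1}-1)$ on $(0,1]$. Then $F(t\cn)=G(R_t)R_t^{2n}$, so for
$t\le r_0$ the claim follows from (a) and \eqref{scales}. If $t>r_0$, then
$w_{y,t}\approx1$ on $\Gamma$ and
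$\|F(t\cn)\|_{1\to2}\le3^{2n}\|F\|_\infty\|R_{r_0}^{2n}\|_{1\to2}$.
\end{proof}

\section{Proof of the upper bounds}\label{S5}

\begin{proof}[{\bf Proof of Theorems \ref{t1}(a), \ref{t1}(b), \ref{t2}(a) and
\ref{t4}(a)}]
By Lemma~\ref{lbeta} it suffices to prove the three statements with thresholds divided by
$\beta$, under Condition \eqref{Db}. The inequalities for $s$ are strict, so we may
assume that $\beta<1$.

\step1 {\bf Weak type.}
We follow the scheme of Duong and McIntosh \cite{DM}. Let $s>n/(2\beta)$ and choose
$a>0$ so small that Proposition~\ref{pmain} applies. The kernel of $\cn$ consists of the
constants, so we may assume that $F(0)=0$ and $\|F\|_{(s)}=1$.

Let $\ph\in L_2(\Gamma)$ and $\lambda>\|\ph\|_1/|\Gamma|$; for smaller $\lambda$ there is
nothing to prove. Let $Q_i$ be the maximal dyadic cubes of $\Gamma$ (see \cite{Chr}) on
which the average of $|\ph|$ exceeds $\lambda$. Put $t_i={\rm diam}\,Q_i$,
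$\ph_i=\ph\one_{Q_i}$ and $g=\ph-\sum\ph_i$. Then $|Q_i|\approx t_i^n$,
$\|\ph_i\|_1\ls\lambda t_i^n$, $\sum|Q_i|\le\|\ph\|_1/\lambda$ and
$\|g\|_2^2\le\lambda\|\ph\|_1$.

The operator $S^*\psi=\sup_{t\ge0}S_t|\psi|$ is bounded on $L_2(\Gamma)$ by Stein's
maximal theorem \cite{Ste}, and it dominates every $R_t^m$. Let $\mathcal M$ be the
Hardy--Littlewood maximal operator on $\Gamma$. For $\psi\ge0$, Lemma~\ref{ldom} gives
\[
\sum_i(|R_{t_i}^{2n}\ph_i|,\psi)\ls\lambda\sum_i\int_{Q_i}\mathcal MS^*\psi
\ls(\lambda\|\ph\|_1)^{1/2}\,\|\psi\|_2 .
\]
So $\|F(\cn)(g+\sum R_{t_i}^{2n}\ph_i)\|_2^2\ls\lambda\|\ph\|_1$. By Chebyshev's
inequality it remains to show that
\begin{equation}\label{hc}
\int_{\dist(x,Q_i)\ge t_i}|F(\cn)(I-R_{t_i}^{2n})\ph_i|\ls\|\ph_i\|_1 .
\end{equation}
Choose $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{l\in\mathbb Z}\eta(2^l\mu)=1$ for
$\mu>0$. The operator in \eqref{hc} is $\sum_lF_l(2^l\cn)$, where
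\[
F_l(\mu)=\eta(\mu)\,F(2^{-l}\mu)\,\big(1-(1+2^{-l}t_i\mu)^{-2n}\big),
\qquad\|F_l\|_{C^s}\ls1\wedge2^{-l}t_i .
\]
Split $Q_i$ into sets of diameter at most $2^l$, and apply Proposition~\ref{pmain}(b) to
each piece of $\ph_i$, with $y$ in the corresponding set. Then the $l$-th term
contributes at most $c\,(1\wedge2^{-l}t_i)(1+2^{-l}t_i)^{-a}\|\ph_i\|_1$. Summation over
$l$ gives \eqref{hc}.

\step2 {\bf Interpolation.}
By duality let $p<2$. Put $\theta=\frac2p-1$. If $s>s_p/\beta$, choose $s'>n/(2\beta)$
with $\theta s'<s$. A Littlewood--Paley decomposition of $F\circ\exp$ gives $F=\sum F_l$
with $\|F_l\|_\infty\ls2^{-ls}\|F\|_{(s)}$ and
$\|F_l\|_{(s')}\ls2^{l(s'-s)}\|F\|_{(s)}$. For $p>1$, Step~1 and the Marcinkiewicz theorem
give $\|F_l(\cn)\|_{p\to p}\ls2^{l(\theta s'-s)}\|F\|_{(s)}$. This proves \eqref{horm}.

Finally, $(1-\mu)_+^s$ agrees on $[0,\infty)$ with a function in $C^s(\R)$. Multiply the
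Littlewood--Paley pieces of that function by a smooth cut-off which is $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. The same computation, now with
Proposition~\ref{pmain}(b) for $a=0$ and the Riesz--Thorin theorem, bounds the Riesz
means for all $p\in[1,2]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t2}(b) and (c)}]
Write $z=t+i\tau$ and $r=|z|$, and take $a=0$.

`(b)'. By interpolation and duality it suffices to take $p=1$. If $t>r_0$, then
$\|S_z\|_{1\to1}\ls\|S_{r_0}\|_{1\to2}$. Let $t\le r_0$. By Proposition~\ref{pcomm}(b) and
Lemma~\ref{lstrip} with $\eta=c/r$, the operators $e^{-i\tau\cn}$ are uniformly bounded
for $\|\cdot\|_{y,r}$. Moreover, $S_t=G(R_t)R_t^{2n}$, where $G\in C_c^\infty(\R)$ equals
$\mu^{-2n}e^{1-1/\mu}$ on $(0,1]$. So \eqref{scales} and Proposition~\ref{pmain}(a) give
\[
\|S_z\ph\|_1\ls r^{n/2}\|e^{-i\tau\cn}S_t\ph\|_{y,r}\ls r^{n/2}\|S_t\ph\|_{y,t}
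\ls(r/t)^{n/2}\|\ph\|_1 .
\]

`(c)'. If $t\ge1$, the claim follows from $\|S_z\|_{1\to\infty}\ls1$. Let $t<1$ and put
$q(x,y)=(1+|x-y|/r)^{-d}$. Since $d>n$, one has $\sum_jq(x,x_j)\,q(x_j,y)\ls q(x,y)$. By
\cite{EO2}, Proposition~6.4, the Schwartz kernel of $\cn$ is $O(|x-y|^{-d})$ off the
diagonal. With \eqref{shen} this gives $b_{jk}(\cn)\ls r^{-1}q(x_j,x_k)$. So
Lemma~\ref{lstrip} applies with $\eta=c/r$ and $|\xi|_X=\max_j|\xi_j|/q(x_j,y)$. Let
$k_y=K_{t/2}(\cdot,y)$. Then $\|\one_{\Delta_j}k_y\|_2\ls t^{-n/2}q(x_j,y)$ by
\eqref{poisson}. Therefore
\[
|K_z(x,y)|=|(e^{-i\tau\cn}k_y,k_x)|
\le\sum_j\|\chi_je^{-i\tau\cn}k_y\|_2\,\|\one_{\Delta_j}k_x\|_2\ls t^{-n}q(x,y).\qedhere
\]
\end{proof}

\section{Transplantation from a half-space}\label{S6}

Let $\ell$ be a linear function on $\R^n$ and $\mathbb H=\{x_d>\ell(x')\}$. We identify
$\partial\mathbb H$ with $\R^n$. Let $C$ be a bounded uniformly elliptic real symmetric
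matrix function on $\R^d$, and let $\rho$ be a weight on $\R^n$ with $\rho$ and $1/\rho$
bounded. Let $\mathcal V$ be the Hilbert space of all $u$ which are locally $W^{1,2}$ on
$\overline{\mathbb H}$, with $\nabla u\in L_2(\mathbb H)$ and $\Tr u\in L_2(\R^n)$. By
Hardy's inequality $u/(1+x_d-\ell(x'))$ is then square integrable. Cutting off, one sees
that the restrictions of functions in $C_c^\infty(\R^d)$ are dense in $\mathcal V$.

The {\bf model operator} $T$ in $L_2(\R^n,\rho\,dx')$ is defined as follows: $T\ph=\psi$
if there is a $u\in\mathcal V$ with $\Tr u=\ph$ and
$\int_{\mathbb H}C\nabla u\cdot\nabla v=\int_{\partial\mathbb H}\psi\,v\,\rho\,dx'$ for
all $v\in C_c^\infty(\R^d)$. It is positive and self-adjoint by the Lax--Milgram lemma. If
$\ell=0$ and $C=I$, then $T=\rho^{-1}\sqrt{-\Delta}$. The next lemma is a version for
rough boundaries of the transplantation principle of \cite{KST}.

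\begin{lemma}\label{ltrans}
Let $\cn_k$ be the Dirichlet-to-Neumann operators of bounded connected Lipschitz domains
$\Omega^k$, with matrices $C_k$ having common ellipticity constants. Suppose that
$\Omega^k$ coincides in $B(0,k)$ with $\{x_d>h_k(x')\}$, where the $h_k$ are uniformly
Lipschitz. Suppose that $h_k\to\ell$ locally uniformly, that
$(1+|\nabla h_k|^2)^{1/2}\to\rho$ weak$^*$ in $L_\infty$ and that $C_k\to C$ a.e.\ on
$\mathbb H$. Then
\[
\|F(T)\|_{p\to p}\le\liminf_{k\to\infty}\|F(\cn_k)\|_{p\to p}
\]
for all $p\in(1,\infty)$ and $F\in C_c[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Gamma^k=\partial\Omega^k$. For $\ph_k\in L_2(\Gamma^k)$ and
$\ph\in L_2(\rho\,dx')$ write $\ph_k\rightharpoonup\ph$ if the norms of the $\ph_k$ are
bounded and $\int_{\Gamma^k}\ph_kv\to\int_{\partial\mathbb H}\ph v\rho\,dx'$ for all
$v\in C_c(\R^d)$. We claim that then
$(I+\cn_k)^{-1}\ph_k\rightharpoonup(I+T)^{-1}\ph$.

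Let $u_k$ solve \eqref{robin} on $\Omega^k$ with $t=1$ and datum $\ph_k$. The gradients
and traces of the $u_k$ are bounded in $L_2$. Along a subsequence the functions
$u_k(x',x_d+h_k(x')-\ell(x'))$ converge weakly in $W^{1,2}$ on bounded subsets of
$\mathbb H$ to some $u\in\mathcal V$, and their traces converge strongly in
$L_{2,\rm loc}$. Since $h_k\to\ell$, also $\nabla u_k\to\nabla u$ weakly on compact
subsets of $\mathbb H$. For a fixed test function, a thin layer along $\partial\mathbb H$
contributes uniformly little to the first term of \eqref{robin}. So we can pass to the
limit and find $\Tr u=(I+T)^{-1}\ph$. The claim follows.

By iteration and the Weierstrass theorem, $F(\cn_k)\ph_k\rightharpoonup F(T)\ph$. Now
take for $\ph_k$ and $\ph$ the restrictions of a function in $C_c(\R^d)$, and use that
$\int_{\Gamma^k}|v|^q\to\int_{\partial\mathbb H}|v|^q\rho\,dx'$ for $v\in C_c(\R^d)$ and
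$q\in\{p,p'\}$.
\end{proof}

Note that the dilation of $\Omega$ and $C$ by the factor $1/t$ turns $\cn$ into $t\cn$.

\begin{proof}[{\bf Proof of Theorem \ref{t1}(c)}]
Write $\Gamma$ locally as the graph of $h$. Blow up at a point of differentiability of
$h$ which is a Lebesgue point of $\nabla h$. Lemma~\ref{ltrans} applies with constant $C$
and $\rho$, and after a linear change of variables $T=\sqrt{-\Delta}$. The norm
$\|\cdot\|_{(s)}$ is dilation invariant. So \eqref{horm} implies
$\|\eta(\sqrt{-\Delta})e^{-i\tau\Delta}\|_{p\to p}\ls\tau^s$ on $\R^n$ for $\tau\ge1$,
where $\eta\in C_c^\infty(0,\infty)$ equals $1$ on $[1,2]$. By duality let $p>2$. Apply
this operator to $e^{i\tau\Delta}\ph$, where $\ph\ne0$ is a Schwartz function with
spectrum in $1\le|\xi|\le2$. The dispersive estimate
$\|e^{i\tau\Delta}\ph\|_p\ls\tau^{-s_p}$ shows that $s\ge s_p$.
\end{proof}

From now on $\zeta\colon[0,\infty)\to[0,1]$ is smooth, $0$ on $[0,1]$ and $1$ on
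$[2,\infty)$, and $\zeta_R(x)=\zeta(|x|/R)$. Weights can be produced by oscillations of
the boundary, a device used for Steklov eigenvalues in \cite{BN}.

\begin{lemma}\label{lglue}
For $i\in\mathbb N$ let $T_i$ be a model operator with $\ell=0$, matrix $C_i$ and smooth
weight $\rho_i$. Suppose that the $C_i$ have common ellipticity constants and that the
ratios $\sup\rho_i/\inf\rho_i$ are bounded. Let $F_i\in C_c[0,\infty)$,
$p_i\in(1,\infty)$ and $M_i<\|F_i(T_i)\|_{p_i\to p_i}$. Then there are $\Omega$, $C$ and
$t_i>0$ such that $\|F_i(t_i\cn)\|_{p_i\to p_i}>M_i$ for all $i$. If all $C_i=I$ and the
ratios tend to $1$, then one can take $C=I$ and $\Omega$ of class $C^1$.
\end{lemma}

\begin{proof}
Multiplying $\rho_i$ by a constant and dilating $F_i$, we may assume that
$\inf\rho_i=1+1/i$. Define the smooth function $b_i>0$ by
$\frac1{2\pi}\int_0^{2\pi}(1+b_i^2\cos^2\vartheta)^{1/2}d\vartheta=\rho_i$. Put
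$h_{i,k}=N^{-1}(1-\zeta_k)\,b_i\sin(Nx_1)$, with $N=N(i,k)$ large. Then
$|h_{i,k}|\le1/k$, $|\nabla h_{i,k}|\le2\|b_i\|_\infty$ and
$(1+|\nabla h_{i,k}|^2)^{1/2}\to\rho_i$ weak$^*$ as $k\to\infty$. By Lemma~\ref{ltrans},
arguing by contradiction, there is a $k_i$ with the following property. If a domain and a
matrix with the given ellipticity constants coincide in $B(0,k_i)$ with
$\{x_d>h_{i,k_i}\}$ and $C_i$, then $\|F_i(\cn)\|_{p_i\to p_i}>M_i$.

Take a smooth bounded domain with a flat boundary piece, carrying the matrix $C_1$.
Choose small disjoint balls $B_i$, centred on that piece and shrinking to a point.
Replace the domain and the matrix in $B_i$ by a dilated copy of $\{x_d>h_{i,k_i}\}$ and
$C_i$ in $B(0,3k_i)$. The flat piece becomes the graph of a sum of disjointly supported
test functions with slopes at most $2\|b_i\|_\infty$. This sum is Lipschitz. If the
ratios tend to $1$, then $\|b_i\|_\infty\to0$ and the sum converges in $C^1$.
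\end{proof}

Fix $P\in C_c^\infty(-1,1)$ with $0\le P\le1=P(0)$, and set $P_\tau(\mu)=P(\tau(\mu-1))$.
Both counterexamples come from two approximate solutions of $(T-1)u=0$ with non-zero
Wronskian, through the following criterion.

\begin{lemma}\label{lcrit}
For all $A\ge1$ and $\theta\in(0,1)$ there is a $\Theta\ge1$ with the following property.
Let $T$ be a model operator, $p\in(1,2)$, $f\in L_2\cap L_p$ and $\tau_0>0$. Suppose that
for all $\tau\in[\tau_0/\Theta,\Theta\tau_0]$ there are $\Phi_\tau,\Psi_\tau\in\dom(T)$
such that
\begin{equation}\label{crit}
\begin{gathered}
\|\Phi_\tau\|_2+\tau\,\|(T-1)\Phi_\tau-f\|_2\le A\,\tau^{1-\theta},\\
\|\Psi_\tau\|_2+\tau\,\|(T-1)\Psi_\tau\|_2\le A\,\tau^\theta,
\qquad|(f,\Psi_\tau)|\ge1/A .
\end{gathered}
\end{equation}
Then $\|P_{\tau_0}(T)\|_{p\to p}\,\|f\|_p\,
\|\Psi_{\Theta\tau_0}-\Psi_{\tau_0/\Theta}\|_{p'}\ge1/(2A)$.
\end{lemma}

\begin{proof}
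Write $\tau=\tau_0$ and $1=P_\tau(\mu)+(\mu-1)Q(\mu)$. Then $|Q|\ls\tau$,
$|(\mu-1)Q|\le1$ and $|(\mu-1)P_\tau|\le1/\tau$. So the first line of \eqref{crit} gives
$\|P_\tau(T)f\|_2\ls A\tau^{-\theta}$ and $\|Q(T)f\|_2\ls A\tau^{1-\theta}$. In the
identity
\[
(f,\Psi_{\Theta\tau})=(P_\tau(T)f,\Psi_{\Theta\tau}-\Psi_{\tau/\Theta})
+(P_\tau(T)f,\Psi_{\tau/\Theta})+(Q(T)f,(T-1)\Psi_{\Theta\tau})
\]
the last two terms are therefore $O(A^2\Theta^{-\theta})$ and $O(A^2\Theta^{\theta-1})$.
Choose $\Theta$ large and use H\"older's inequality.
\end{proof}

\section{Optimality on a $C^1$-domain}\label{S7}

The weight in the next proposition is modelled on the potential of von Neumann and Wigner
\cite{NW}.

\begin{prop}\label{pradial}
Let $p\in(1,2)$ with $s_p\le1$ and let $\eps\in(0,1)$. Then there are $\tau>1/\eps$ and a
smooth weight $\rho$ on $\R^n$ with $|\rho-1|\le\eps$, such that
$T=\rho^{-1}\sqrt{-\Delta}$ satisfies $\|P_\tau(T)\|_{p\to p}>\tau^{s_p-\eps}$.
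\end{prop}

\begin{proof}
Fix $\theta\in(0,\frac12)$ and an integer $M\ge3$ with $\theta+\frac1{M-1}<\eps$. Let
$k=2M+1$. We use a large parameter $L$, and all constants are independent of $L$. Write
$r=|x|$. Let $g>0$ be smooth on $(0,\infty)$, with $g(r)=r^k$ for $r\le\frac12$ and
$g(r)=1$ for $r\ge1$. Put $a(r)=r^{\theta-n/2}g(r/L)$ and
$\tilde a(r)=r^{1-\theta-n/2}$.

\step1 {\bf A symbolic calculus.}
For a positive function $w$ let $\co(w)$ be the class of finite formal sums of terms
$b(r)\cos lr$ and $b(r)\sin lr$ on $r\ge1$, where $l\ge1$ is odd and $b$ is real with
$|b^{(j)}|\le c_jr^{-j}w$ for all $j$. Define $\ce(w)$ in the same way with even $l\ge0$.
Let $\cd b=b'+\frac{n-1}{2r}b$. Then
$(-\Delta-l^2)(be^{ilr})=-e^{ilr}(2il\,\cd b+\Delta b)$, so this operator gains a factor
$1/r$. On terms of frequency $l\ge1$ define
\[
\cl=\sum_{j<k}\binom{1/2}{j}\,l^{1-2j}\,(-\Delta-l^2)^j .
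\]
For terms in $\co(w)$ one has, modulo $\co(wr^{-2})$,
\begin{equation}\label{symb}
\cl(b\cos lr)\equiv lb\cos lr+\cd b\,\sin lr,\qquad
\cl(b\sin lr)\equiv lb\sin lr-\cd b\,\cos lr .
\end{equation}
The function $\sqrt\mu$ differs from its Taylor polynomial of degree $k-1$ at $l^2$ by
$O(|\mu-l^2|^k)$ on all of $[0,\infty)$. So by Plancherel's theorem
\begin{equation}\label{rem}
\|\sqrt{-\Delta}\,u-\cl u\|_2\ls\|w\,r^{-k}\,\one_{r\ge R}\|_2
\end{equation}
if the coefficients of $u\in\co(w)$ have compact support in $[R,\infty)$, where $R>1$.

\step2 {\bf The weight.}
Start with
\[
\psi=a\cos r+\tfrac12\cd a\,\sin3r,\qquad\rho_0=1+2\,\frac{\cd a}a\,\sin2r .
\]
Since $2\sin2r\cos r=\sin r+\sin3r$, it follows from \eqref{symb} that
$(\cl-\rho_0)\psi\in\co(ar^{-2})$. Suppose that $e=(\cl-\rho_0)\psi\in\co(ar^{-j})$ with
$j\ge2$, and let $b_1\cos r+b_2\sin r$ be its part of frequency one. Add
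$\rho_1=(b_1+2b_2\sin2r)/a\in\ce(r^{-j})$ to $\rho_0$. The sum $e-\rho_1a\cos r$ contains
only frequencies $l\ge3$. Divide each of its terms by $l-1$ and subtract the result from
$\psi$. By \eqref{symb} the new error lies in $\co(ar^{-j-1})$. After finitely many steps
\[
(\cl-\rho_0)\psi\in\co(ar^{-k}),
\]
while $\psi$ and $\rho_0$ have changed by elements of $\co(ar^{-2})$ and $\ce(r^{-2})$.
Define $\rho=1+\zeta_{\sqrt L/2}\,(\rho_0-1)$. Then $|\rho-1|\ls L^{-1/2}$, and
$\rho=\rho_0$ for $r\ge\sqrt L$.

\step3 {\bf The first solution.}
Let $2L\le\tau\le L^M$ and $\Psi_\tau=(\zeta_{\sqrt L}-\zeta_\tau)\psi$. Then
$\|\Psi_\tau\|_2\ls\tau^\theta$. The terms of $(\cl-\rho)\Psi_\tau$ in which a cut-off is
differentiated lie in $\co(a/r)$. Those supported in $r\approx\tau$ have norm
$O(\tau^{\theta-1})$. Those supported in $r\approx\sqrt L$ have norm $O(L^{-k/2})$, by
the choice of $g$. The remaining terms, and the error in \eqref{rem}, have norm
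$O(L^{(\theta-k)/2})=O(1/\tau)$. Hence $\|(T-1)\Psi_\tau\|_2\ls\tau^{\theta-1}$.

\step4 {\bf The second solution.}
For $\chi\in\{\zeta_L,\zeta_\tau\}$ put
\[
\phi[\chi]=\chi\,\tilde a\,\Big(\sin r-\frac{\cd a}{2a}\cos3r\Big).
\]
For $r\ge L$ one has $a\tilde a=r^{1-n}$, and therefore $\cd\tilde a/\tilde a=-\cd a/a$.
Using \eqref{symb} and $2\sin2r\sin r=\cos r-\cos3r$ we obtain
\begin{equation}\label{second}
(\cl-\rho)\phi[\chi]+\chi'\,\tilde a\cos r\in\co(\tilde ar^{-2}),
\end{equation}
with support in that of $\chi$. Set $\Phi_\tau=\phi[\zeta_L]-\phi[\zeta_\tau]$ and
$f=\rho^{-1}(\cl-\rho)\phi[\zeta_L]$. Then $\|\Phi_\tau\|_2\ls\tau^{1-\theta}$. By
\eqref{second} and \eqref{rem} one has
$\|(T-1)\Phi_\tau-f\|_2\ls\tau^{-\theta}+L^{1-k}\ls\tau^{-\theta}$. Moreover,
\[
(f,\Psi_\tau)=-|\mathbb S^{n-1}|\int\zeta_L'(r)\cos^2r\,dr+O(1/L)
=-\tfrac12|\mathbb S^{n-1}|+O(1/L).
\]
So for large $L$ the conditions \eqref{crit} hold for all $\tau\in[2L,L^M]$, with $A$
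independent of $L$.

Finally $|f|\ls L\,r^{-1-\theta-n/2}\one_{r\ge L}$, so $\|f\|_p\ls L$ because $s_p\le1$.
Take $\tau=L^{M-1}$. Then
$\|\Psi_{\Theta\tau}-\Psi_{\tau/\Theta}\|_{p'}\ls\tau^{\theta-s_p}$, and Lemma~\ref{lcrit}
gives $\|P_\tau(T)\|_{p\to p}\ge c\,\tau^{s_p-\theta-1/(M-1)}$. The proposition follows
for large $L$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t3}}]
Let $p_i\uparrow2$ with $s_{p_i}<1$. Apply Proposition~\ref{pradial} with
$\eps=s_{p_i}/i$, and then Lemma~\ref{lglue}. We obtain a $C^1$-domain and numbers
$t_i>0$ and $\tau_i\to\infty$ such that
\begin{equation}\label{lower}
\|P_{\tau_i}(t_i\cn)\|_{p\to p}\ge\tau_i^{(1-1/i)s_p}
\end{equation}
for $p=p_i$. These operators are self-adjoint contractions on $L_2(\Gamma)$. So by the
Riesz--Thorin theorem and duality, \eqref{lower} holds for every $p\in[1,\infty]$ with
$s_p\ge s_{p_i}$. It thus suffices to show that finiteness of either supremum in the
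theorem implies $\|P_\tau(t\cn)\|_{p\to p}\ls\tau^s$ for all $t>0$ and $\tau\ge1$.

One has $P(\mu)=\int_\mu^\infty(\lambda-\mu)^s\tilde P(\lambda)\,d\lambda$, where
$\tilde P$ is a multiple of the Weyl derivative of $P$ of order $s+1$. It is bounded,
vanishes on $[1,\infty)$ and is $O(|\lambda|^{-s-2})$ at $-\infty$. Hence
\[
P_\tau(t\cn)=\tau^{s+1}\int_0^2\lambda^s\,\tilde P(\tau(\lambda-1))\,
(I-t\cn/\lambda)_+^s\,d\lambda ,
\]
which settles the first supremum. For the second, write
$e^\mu P_\tau(\mu)=\int m_\tau(\xi)e^{-i\xi\mu}\,d\xi$. Then
$P_\tau(t\cn)=\int m_\tau(\xi)\,S_{t(1+i\xi)}\,d\xi$ and
$\int|m_\tau(\xi)|(1+|\xi|)^s\,d\xi\ls\tau^s$.
\end{proof}

\section{Measurable coefficients: there is no universal order}\label{S8}

Let $d\ge3$ and $m=d-2$. We construct a mode which is trapped along an $m$-dimensional
subspace of the boundary and decays very slowly into the half-space. Along that subspace
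$T-1$ then acts like $(-\Delta)^\gamma$ plus a Hardy potential, with $\gamma$ small, so
that a wave covers the distance $\tau^{1/(2\gamma)}$ in time $\tau$. As in McIver's
construction of trapped water waves \cite{McI}, we choose the solution first and the
problem afterwards.

\begin{prop}\label{pedge}
Let $\gamma\in(0,\frac18)$ and let $p\in(1,2)$ satisfy
$\nu:=m(\frac1p-\frac12)<\frac14$. Then there is a model operator $T$ with $\ell=0$ and
smooth weight such that $\|P_\tau(T)\|_{p\to p}>\tau^{\nu/(2\gamma)-1}$ for all large
$\tau$.
\end{prop}

\begin{proof}
Constants may depend on $\gamma$. After a translation the half-space is
$\{(x,y)\in\R^m\times\R^2:y_2>1\}$. Write $r=|y|$.

\step1 {\bf The coefficients.}
On $y_2\ge1$ define
\[
v=y_1r^{-1-\gamma},\qquad u=(y_2-1)\,r^{-1-\gamma}+\gamma^{-1}\partial_1v,\qquad Z=u+iv .
\]
Using $\partial_1v=r^{-1-\gamma}-(1+\gamma)v^2r^{\gamma-1}$ one computes
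\[
\det DZ=\gamma\,r^{-2-2\gamma}+\gamma^{-1}(1-\gamma^2)\,y_2^3\,r^{-6-2\gamma}
\approx r^{-2-2\gamma}.
\]
Since $|DZ|\ls r^{-1-\gamma}$, the symmetric matrix $C_0=\det DZ\,(DZ)^{-1}(DZ)^{-T}$ is
bounded and uniformly elliptic. If $v=0$, then $y_1=0$ and $u>0$. So $Z\ne0$, and
$\vartheta=\arg Z\in(-\pi,\pi)$ is smooth. Moreover $|Z|=r^{-\gamma}(1+O(1/r))$. Hence
$\eta:=|Z|^{-1/\gamma}$ satisfies $\eta\approx r$ and $|\nabla\eta|\ls1$. Put
\[
C={\rm diag}(\omega I_m,C_0),\qquad\omega=\gamma^{-2}\eta^{2+2\gamma}\det DZ\approx1,
\]
and $C=I$ outside the half-space.

The operator $\divv C_0\nabla$ is $\det DZ$ times the Laplacian in the variable $Z$. A
computation in polar coordinates for $Z$ shows that $U=u\,H(x,\eta)$ satisfies
\begin{equation}\label{sep}
\divv C\nabla U=\omega\,u\,\Big(\Delta_xH+\partial_\eta^2H
+\frac{1-2\gamma}\eta\,\partial_\eta H\Big).
\end{equation}
By the Cauchy--Riemann equations, the outer conormal derivatives of $u$ and $\log|Z|$ on
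$y_2=1$ are $\partial_1v=\gamma u$ and $\partial_1\vartheta$. So that of $U$ is
\begin{equation}\label{con}
\gamma\,u\,(H+b\,q),\qquad\mbox{where}\quad q=-\eta^{1-2\gamma}\partial_\eta H,\quad
b=\gamma^{-2}\eta^{2\gamma}\,\partial_1\vartheta .
\end{equation}
On $y_2=1$ one has $|u|\ls r^{-1-\gamma}$, $|\partial_1\vartheta|\ls r^{-2}$ and
$|b|\ls r^{2\gamma-2}$. Also $\vartheta\to\pm\pi/2$ as $y_1\to\pm\infty$, so
\begin{equation}\label{flux}
\int_\R u^2\,b\,dy_1=\gamma^{-2}\int_{-\pi/2}^{\pi/2}\cos^2\vartheta\,d\vartheta\ne0 .
\end{equation}

\step2 {\bf The weight.}
Let $k^\gamma_\eta$ be the probability density on $\R^m$ proportional to
$(\eta^2+|x|^2)^{-m/2-\gamma}$. By Caffarelli and Silvestre \cite{CS}, the right side of
\eqref{sep} vanishes for $H=H_g:=k^\gamma_\eta*g$, and the corresponding $q$ is
$q_g=k_\eta^{1-\gamma}*\cl g$, where now $\cl$ is a fixed positive multiple of
$(-\Delta_x)^\gamma$. For both kernels, $0<\sigma<m$ and $R\ge0$, one has the elementary
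bounds
\begin{equation}\label{conv}
k_\eta*(R+|x|)^{-\sigma}\approx(R+\eta+|x|)^{-\sigma}.
\end{equation}
For $0<\sigma<m-2\gamma$ it is classical (see \cite{FLS}) that
\[
\cl|x|^{-\sigma}=\lambda(\sigma)\,|x|^{-\sigma-2\gamma},\qquad
\lambda(\sigma)=c\,\frac{\Gamma(\frac{\sigma+2\gamma}2)\,\Gamma(\frac{m-\sigma}2)}
{\Gamma(\frac\sigma2)\,\Gamma(\frac{m-\sigma-2\gamma}2)},
\]
with Euler's Gamma function. The function $\lambda$ is analytic and not constant. So we
can choose $\theta\in(0,1)$ such that $\lambda'(\sigma_2)\ne0$, where
\[
\sigma_1=\tfrac m2-2\gamma\theta,\qquad\sigma_2=\tfrac m2-2\gamma(1-\theta).
\]
Since $\sigma_1+\sigma_2=m-2\gamma$, one has $\lambda(\sigma_1)=\lambda(\sigma_2)$.

For $L\ge1$ let $\jx=(1-\zeta_L)L+\zeta_L|x|$ and $g_\sigma=\jx^{-\sigma}$. The function
$g_\sigma-|x|^{-\sigma}$ is integrable with compact support. Therefore
\begin{equation}\label{asym}
\cl g_\sigma=\lambda(\sigma)\,\jx^{-\sigma-2\gamma}+O(\jx^{-m-2\gamma}),
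\end{equation}
locally uniformly in $\sigma$. By scaling, $|\cl g_\sigma|\le c\,\jx^{-\sigma-2\gamma}$
with $c$ independent of $L$. Write $H_i$ and $q_i$ for $H_g$ and $q_g$ with
$g=g_{\sigma_i}$. By \eqref{conv} one has $|q_1|/H_1\le c\,\jx^{-2\gamma}$, again
uniformly in $L$. Fix $L$ so large that the smooth weight
\[
\rho=\gamma\,(1+b\,q_1/H_1)
\]
on $y_2=1$ lies between $\gamma/2$ and $2\gamma$. From now on constants may depend on
$L$. Let $T$ be the model operator for $C$ and $\rho$.

\step3 {\bf The two solutions.}
Let $g\in C_c^\infty(\R^m)$. Then $\|H_g\|_2+\eta\|\nabla_{x,\eta}H_g\|_2\ls\|g\|_2$ for
each fixed $\eta$. Since $|\nabla u|+|u|/\eta\ls r^{-1-\gamma}$, it follows that
$uH_g\in\mathcal V$. By \eqref{sep} and \eqref{con} its trace lies in $\dom(T)$, and
\[
(T-1)(uH_g)=\mathcal R[g]:=\gamma\,\rho^{-1}\,u\,b\,(q_g-H_g\,q_1/H_1).
\]
The right side makes sense for $g=g_{\sigma_i}$ too, and $\mathcal R[g_{\sigma_1}]=0$.
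For $R\ge2L$ and $\tau=R^{2\gamma}$ put
\[
\Psi_\tau=u\,H_{(1-\zeta_R)g_{\sigma_1}},\qquad\Phi_\tau=u\,H_{(1-\zeta_R)g_{\sigma_2}},
\qquad f=\mathcal R[g_{\sigma_2}].
\]
Then $\|\Psi_\tau\|_2\ls R^{m/2-\sigma_1}=\tau^\theta$ and similarly
$\|\Phi_\tau\|_2\ls\tau^{1-\theta}$. For $\sigma$ near $\sigma_1$ or $\sigma_2$, scaling
gives
\begin{equation}\label{tail}
|\zeta_Rg_\sigma|\ls(R+|x|)^{-\sigma},\qquad
|\cl(\zeta_Rg_\sigma)|\ls(R+|x|)^{-\sigma-2\gamma}.
\end{equation}
So $|\mathcal R[\zeta_Rg_{\sigma_i}]|\ls r^{\gamma-3}(R+|x|)^{-\sigma_i}|x|^{-2\gamma}$
by \eqref{conv}. As $4\gamma<m<2\sigma_i+4\gamma$, this has $L_2$-norm
$O(R^{m/2-\sigma_i-2\gamma})$. Thus the two upper bounds in \eqref{crit} hold.

\step4 {\bf The Wronskian.}
One has $\rho f=\gamma\,u\,b\,W/H_1$, where $W(x,\eta)=q_2H_1-q_1H_2$. By \eqref{asym} and
$\lambda(\sigma_1)=\lambda(\sigma_2)$,
\[
W(x,0)=g_{\sigma_1}\cl g_{\sigma_2}-g_{\sigma_2}\cl g_{\sigma_1}=O(\jx^{-m-1/2}).
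\]
The equation for the $H_i$ gives
$\partial_\eta W=\eta^{1-2\gamma}\divv_x(H_1\nabla_xH_2-H_2\nabla_xH_1)$. By \eqref{conv}
one has $H_i\ls\jx^{-\sigma_i}$ and $|\nabla_xH_i|+|\Delta_xH_i|\ls\jx^{-\sigma_i-1/2}$.
It follows that $|W|\ls(1+\eta)^{2-2\gamma}\jx^{-m-1/4}$ and that $\int W(x,\eta)\,dx$ is
independent of $\eta$. Use this bound and \eqref{conv} if $r\le\jx$, and the cruder bound
$|f|\ls r^{\gamma-3}\jx^{-\sigma_2-2\gamma}$ otherwise. In both cases
\[
|f|\ls r^{-1-\gamma}\,\jx^{-m/2-1/4}.
\]
So $f\in L_2\cap L_p$. Since $\sigma_1>\frac m2-\frac14$, dominated convergence gives
\begin{equation}\label{limit}
\lim_{\tau\to\infty}(f,\Psi_\tau)=\gamma\int_\R u^2\,b\,dy_1\int_{\R^m}W(x,0)\,dx .
\end{equation}
We compute the last integral. For small $\eps>0$ the function
$g_{\sigma_1}\cl g_{\sigma_2+\eps}-g_{\sigma_2+\eps}\cl g_{\sigma_1}$ has integral zero.
Indeed, by symmetry of $\cl$ this is true if $g_{\sigma_1}$ and $g_{\sigma_2+\eps}$ are
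multiplied by $1-\zeta_R$, and by \eqref{tail} the error is $O(R^{-\eps})$. By
\eqref{asym} the function equals
\[
(\lambda(\sigma_2+\eps)-\lambda(\sigma_2))\,\jx^{-m-\eps}+W_\eps(x),
\]
where $|W_\eps|\ls\jx^{-m-1/2}$ uniformly in $\eps$, and $W_\eps\to W(\cdot,0)$
pointwise. Letting $\eps\downarrow0$ we find
$\int W(x,0)\,dx=-|\mathbb S^{m-1}|\,\lambda'(\sigma_2)$. With \eqref{flux} this shows
that the limit \eqref{limit} is not zero.

So \eqref{crit} holds for all large $\tau$, with a fixed $A$. Convolution with
$k_\eta^\gamma$ is a contraction on $L_{p'}(\R^m)$. Hence
\[
\|\Psi_{\Theta\tau}-\Psi_{\tau/\Theta}\|_{p'}\ls R^{m/p'-\sigma_1}
=\tau^{\theta-\nu/(2\gamma)} .
\]
Since $\theta<1$, the proposition follows from Lemma~\ref{lcrit}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t4}(b)}]
By duality and interpolation, \eqref{horm} for one exponent implies \eqref{horm} for all
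exponents closer to $2$. So we may assume that $p$ is as in Proposition~\ref{pedge}.
Choose $\gamma$ with $\nu/(2\gamma)>s+2$. Apply Lemma~\ref{lglue} with $T_i=T$ and
$F_i=P_{\tau_i}$, where $\tau_i\to\infty$. We obtain $\Omega$, $C$ and $t_i>0$ such that
$\|P_{\tau_i}(t_i\cn)\|_{p\to p}>\tau_i^{s+1}$ for all $i$. On the other hand
$\|P_{\tau_i}(t_i\,\cdot)\|_{(s)}\ls\tau_i^s$. So \eqref{horm} is false.
\end{proof}

\end{document}
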